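\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cartier{\mathscr{C}_p}
\def\formal{\Omega_{\rm formal}}
\def\v#1{{\mathbf{#1}}}
\def\is{\equiv}
\def\hat{\widehat}

\title{Dwork crystals and periods mod $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Since the work of Dwork \cite{Dw69} it has been known that unit roots of zeta functions arise as $p$-adic limits of ratios of explicit polynomials. Here is a small instance of such a limit. Take $t\in\Z_p$, put $f=1+tx+x^2$, and let
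\[
b_m=\mbox{coefficient of $x^{m-1}$ in $f^{m-1}$}
=\sum_{0\le 2k<m}\binom{m-1}{2k}\binom{2k}{k}t^{m-1-2k}.
\]
If $b_p$ is a unit, then the ratios $b_{p^s}/b_{p^{s-1}}$ converge in $\Z_p$. Behind this lies a fact about rational functions. Each of the power series $(k-1)!\,x^u/f^k$ with $0<u<2k$ is the sum of a constant multiple of $x/f$ and a derivative $x\,dg/dx$ with $g\in\Z_p[[x]]$.

Katz \cite{Ka85} showed how to recover unit-root crystals of smooth families from formal expansions of differential forms. Beukers and Vlasenko \cite{BV1} obtained an explicit version for Laurent polynomials $f$, with no smoothness hypothesis. They consider the module generated by the functions
\[
(k-1)!\,\frac{\v x^{\v u}}{f(\v x)^k},\qquad k\ge1,\quad \v u\in k\mu\cap\Z^n,
\]
where $\mu$ is the Newton polytope of $f$ with some faces removed, and the matrices
\[
(\beta_m)_{\v u,\v v}=\mbox{coefficient of $\v x^{m\v v-\v u}$ in }f(\v x)^{m-1},
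\qquad \v u,\v v\in\mu\cap\Z^n.
\]
Suppose that $p$ is odd and the Hasse--Witt matrix $\beta_p$ is invertible. Their main result has two parts. The first \cite[Theorem 4.3]{BV1} says that the $p$-adic completion of this module, taken modulo formal derivatives, is free on the functions $\v x^{\v u}/f$. The second \cite[Theorem 5.3]{BV1} says that, for a Frobenius lift $\sigma$ and a derivation $\delta$ of the base ring, the matrices $\Lambda_\sigma$ and $N_\delta$ of the Cartier operator and of $\delta$ on this free module satisfy
\[
\beta_{mp^s}\is\Lambda_\sigma\,\sigma(\beta_{mp^{s-1}}),\qquad
\delta(\beta_{mp^s})\is N_\delta\,\beta_{mp^s}\pmod{p^s}.
\]

The proof in \cite{BV1} expands the Cartier image of each generator as an infinite sum of rational functions and estimates the terms. It then characterizes formal derivatives by iterates of the Cartier operator, and applies a contraction argument to the chain of modules attached to $f,f^\sigma,f^{\sigma^2},\ldots$. The generalization in \cite[\S4]{BV3} proceeds along the same lines; see \cite{Vl24} for an exposition of the theory. Convergence of the ratios of the matrices $\beta_{p^s}$ had been proved earlier by Vlasenko \cite{Vl18}, through a recursive decomposition of $f^{p^s-1}$ of the kind also used in \cite{VZ21}. That argument does not give the free module. Other interpretations of the limits, by crystalline cohomology and by formal groups, are found in \cite{HLYY18} and \cite{Zh20}.

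The aim of this paper is to give a short direct proof of both parts, which appear below as Theorems \ref{main0} and \ref{main1}. It rests on one observation: \emph{a series $g$ is a formal derivative if and only if, for every power $q$ of $p$ and every $\v v\in\Z^n$, the coefficient of $\v x^{q\v v}$ in $f^qg$ is divisible by $q$.} When $g$ is one of the above functions, $f^qg$ is congruent modulo $q$ to a polynomial supported in $q\mu$. So for each $q$ there is just one condition for each lattice point of $\mu$. To meet these conditions by subtracting a combination of the $\v x^{\v u}/f$ is to solve a square linear system, and the matrix of that system is $\beta_q$.

In this way the first part is proved without a Cartier operator or a Frobenius lift. For the second part the Cartier operator is needed only as the map that selects coefficients of a series. Neither part uses $p$-adic estimates, and both hold for $p=2$ as well.

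Several ingredients are borrowed, and we reprove them all. The coefficients just mentioned are the periods mod $m$ of \cite[\S5]{BV1}. Their vanishing on derivatives, their behaviour under the Cartier operator and the final step in the proof of Theorem \ref{main1} come from there. Lemma \ref{exact} is a variant of \cite[Lemma 2.2]{BV1}, which goes back to Katz, and Lemma \ref{invertible} is essentially \cite[Theorem 1(i)]{Vl18}. Letting $q$th powers act on forms modulo exact forms and modulo $q$ is familiar from the description of the de Rham--Witt complex suggested by Katz, see \cite{IR83}. What appears to be new is that the periods \emph{detect} formal derivatives (Proposition \ref{criterion}(ii)), and the use of this fact in place of the contraction argument.

\section{Formal expansion and derivatives}\label{sec:formal}

Let $p$ be any prime. Let $R$ be a commutative ring in which $p$ is not a zero divisor and such that $R=\varprojlim R/p^sR$. An element of $R$ that is a unit modulo $p$ is then a unit. \emph{The letter $q$ always stands for one of the numbers $1,p,p^2,\ldots$.}

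Let $f\in R[x_1^{\pm1},\ldots,x_n^{\pm1}]$ have Newton polytope $\Delta\subset\R^n$, of any dimension. We fix a subset $\mu\subseteq\Delta$ which is \emph{open}, in the sense that $\Delta\setminus\mu$ is a union of faces. A face that contains an inner point of a segment in $\Delta$ contains the whole segment. Therefore
\begin{equation}\label{open}
k\mu+l\Delta\subseteq(k+l)\mu\qquad(k\ge1,\ l\ge0).
\end{equation}
Write $\mu_\Z=\mu\cap\Z^n$ and $h=\#\mu_\Z$, and let $\beta_m$ be the $h\times h$ matrices from the introduction. In particular $\beta_1$ is the identity. Let $\Omega_f(\mu)$ be the $R$-span of the functions $(k-1)!\,\v x^{\v u}/f^k$ with $k\ge1$ and $\v u\in k\mu\cap\Z^n$, and let $\hat\Omega_f(\mu)$ be its $p$-adic completion. The functions
\[
\omega_{\v u}=\v x^{\v u}/f,\qquad \v u\in\mu_\Z,
\]
form a basis of a free submodule, which we call $L_f$.

As in \cite{BV1}, we \emph{assume that the coefficient of $f$ at some vertex $\v b$ of $\Delta$ is a unit}. Dividing $f$ by $\v x^{\v b}$ and translating $\Delta$ and $\mu$ by $-\v b$ affects neither the above functions nor the matrices $\beta_m$. We may therefore take $\v b=\v 0$. From here on we use only that $f$ is supported in $\Delta$, that $\v 0$ is a vertex of $\Delta$, and that the constant term of $f$ is a unit.

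The series with coefficients in $R$ and support in the pointed cone $\R_{\ge0}\Delta$ form a $p$-adically complete ring $\formal$, in which $f$ is invertible. Thus every element of $\hat\Omega_f(\mu)$ has an expansion in $\formal$, which we denote by the same letter. For $g\in\formal$ and $\v w\in\Z^n$ we write $[g]_{\v w}$ for the coefficient of $\v x^{\v w}$ in $g$. With $\theta_i=x_i\,\partial/\partial x_i$, the module of \emph{formal derivatives} is
\[
d\formal=\theta_1\formal+\cdots+\theta_n\formal .
\]
Let $U_f(\mu)$ consist of the elements of $\hat\Omega_f(\mu)$ whose expansion is a formal derivative. The object of study is
\[
Q_f(\mu)=\hat\Omega_f(\mu)/U_f(\mu),
\]
that is, the image of $\hat\Omega_f(\mu)$ in $\formal/d\formal$.

We approximate $d\formal$ by the modules
\[
D_q=d\formal+q\,\formal .
\]

\begin{lemma}\label{exact}
The modules $D_q$ have the following properties.
\begin{enumerate}
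\item[(i)] A series $g$ lies in $D_q$ if and only if $\gcd(q,w_1,\ldots,w_n)$ divides $[g]_{\v w}$ for all $\v w$.
\item[(ii)] $\bigcap_qD_q=d\formal$.
\item[(iii)] $f^mD_q\subseteq D_q$ for every multiple $m$ of $q$, positive or negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $g=qg_0+\sum_i\theta_ig_i$ amounts to the independent equations
\[
[g]_{\v w}=q[g_0]_{\v w}+w_1[g_1]_{\v w}+\cdots+w_n[g_n]_{\v w},
\]
one for each $\v w$. This gives (i). Leaving out $g_0$, we see that $g\in d\formal$ if and only if $\gcd(\v w)$ divides $[g]_{\v w}$ for all $\v w$. For $\v w\ne\v 0$ and large $q$ the integers $\gcd(q,\v w)$ and $\gcd(\v w)$ agree up to a unit of $R$, while for $\v w=\v 0$ we have $\bigcap_q qR=0$. This gives (ii). Part (iii) follows from $f^m\theta_ig=\theta_i(f^mg)-mf^{m-1}g\,\theta_if$.
\end{proof}

\section{Periods mod $m$}\label{sec:periods}

For $m\ge1$ and $\v v\in\Z^n$ we define the \emph{period} of $g\in\formal$ by
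\[
\tau_{m,\v v}(g)=[f^mg]_{m\v v}.
\]
It matters that $\v v$ is allowed to lie outside $\Delta$. For $\v u\in\mu_\Z$ the polynomial $f^m\omega_{\v u}$ is supported in $m\mu$ by \eqref{open}, so that
\begin{equation}\label{periods-of-basis}
\tau_{m,\v v}(\omega_{\v u})=
\begin{cases}(\beta_m)_{\v u,\v v},&\v v\in\mu,\\ 0,&\v v\notin\mu.\end{cases}
\end{equation}
The second half of the next proposition is the key step of the paper.

\begin{proposition}\label{criterion}
Let $g\in D_q$.
\begin{enumerate}
\item[(i)] If $q$ divides $m$, then $\tau_{m,\v v}(g)\is0\pmod q$ for all $\v v\in\Z^n$.
\item[(ii)] If $\tau_{pq,\v v}(g)\is0\pmod{pq}$ for all $\v v\in\Z^n$, then $g\in D_{pq}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use parts (i) and (iii) of Lemma \ref{exact}. If $q$ divides $m$, then $f^mg\in D_q$, and so its coefficient at $m\v v$ is divisible by $\gcd(q,m\v v)=q$. This proves (i).

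For (ii) we check that $\gcd(pq,\v w)$ divides $[f^{pq}g]_{\v w}$ for every $\v w$. When $\v w\in pq\Z^n$ this is the hypothesis. For all other $\v w$ we have $\gcd(pq,\v w)=\gcd(q,\v w)$, and the divisibility holds because $f^{pq}g\in D_q$. Hence $f^{pq}g\in D_{pq}$. Multiplication by $f^{-pq}$ gives $g\in D_{pq}$.
\end{proof}

Since $D_1=\formal$, induction on $q$ and Lemma \ref{exact}(ii) yield the observation stated in the introduction.

\section{The unit-root crystal}\label{sec:unit-root}

We first isolate the one property of our rational functions that will be used.

\begin{definition}
Let $M_f$ be the $R$-module of all $g\in\formal$ such that
\[
\tau_{q,\v v}(g)\is0\pmod q\qquad\mbox{for all $q$ and all $\v v\in\Z^n\setminus\mu$}.
\]
\end{definition}

\begin{lemma}\label{contains}
The module $M_f$ contains $d\formal$ and the expansions of all elements of $\hat\Omega_f(\mu)$.
\end{lemma}

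\begin{proof}
For $d\formal$ this is Proposition \ref{criterion}(i). Let $g=(k-1)!\,\v x^{\v u}/f^k$ with $\v u\in k\mu$. If $k\le q$, then $f^qg$ is a polynomial supported in $q\mu$, by \eqref{open}. If $k>q$, then $q$ divides $(k-1)!$. In both cases $\tau_{q,\v v}(g)\is0\pmod q$ for $\v v\notin\mu$. Modulo $q$, every element of $\hat\Omega_f(\mu)$ is a finite linear combination of such $g$.
\end{proof}

\begin{lemma}\label{invertible}
If $\beta_p$ is invertible over $R$, then so is every $\beta_q$.
\end{lemma}

\begin{proof}
Let $\v u,\v v\in\mu_\Z$. In the identity $\v x^{\v u}f^{pq-1}=\v x^{\v u}f^{p-1}\cdot(f^{q-1})^p$ we reduce modulo $p$ and compare coefficients at $pq\v v$:
\[
(\beta_{pq})_{\v u,\v v}\is\sum_{\v w\in\Z^n}[\v x^{\v u}f^{p-1}]_{p\v w}\,\bigl([f^{q-1}]_{q\v v-\v w}\bigr)^p
=\sum_{\v w\in\mu_\Z}(\beta_p)_{\v u,\v w}\,\bigl((\beta_q)_{\v w,\v v}\bigr)^p\pmod p .
\]
The terms with $\v w\notin\mu$ vanish by \eqref{open}. Hence $\det\beta_{pq}\is\det\beta_p\,(\det\beta_q)^p\pmod p$, and the lemma follows by induction.
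\end{proof}

Let $\tau_m(g)\in R^h$ be the row vector with entries $\tau_{m,\v v}(g)$, $\v v\in\mu_\Z$. We can now prove the first main result, which contains \cite[Theorem 4.3]{BV1}.

\begin{theorem}\label{main0}
Suppose that $\beta_p$ is invertible over $R$. Then
\[
M_f=L_f\oplus d\formal\qquad\mbox{and}\qquad\hat\Omega_f(\mu)=L_f\oplus U_f(\mu).
\]
In particular, the classes of the $\omega_{\v u}$, $\v u\in\mu_\Z$, form a basis of $Q_f(\mu)$. The coordinate vector of the class of $g$ in this basis is congruent to $\tau_q(g)\beta_q^{-1}$ modulo $q$, for every $q$.
\end{theorem}

\begin{proof}
By \eqref{periods-of-basis} the map $\tau_q:L_f\to R^h$ has matrix $\beta_q$, so it is an isomorphism by Lemma \ref{invertible}. Given $g\in M_f$, let $\eta_q$ be the element of $L_f$ with $\tau_q(\eta_q)=\tau_q(g)$. We claim that
\[
g-\eta_q\in D_q\qquad\mbox{for all $q$}.
\]
For $q=1$ there is nothing to prove. Suppose the claim holds for $q$. Proposition \ref{criterion}(i) gives
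\[
\tau_{pq}(\eta_{pq}-\eta_q)=\tau_{pq}(g-\eta_q)\is0\pmod q ,
\]
and therefore
\begin{equation}\label{cauchy}
\eta_{pq}-\eta_q\in qL_f .
\end{equation}
So $g-\eta_{pq}$ also lies in $D_q$. All its periods $\tau_{pq,\v v}$ vanish modulo $pq$: for $\v v\in\mu$ by the choice of $\eta_{pq}$, and for $\v v\notin\mu$ because $g-\eta_{pq}\in M_f$. By Proposition \ref{criterion}(ii) it lies in $D_{pq}$, which proves the claim.

By \eqref{cauchy} there is $\eta\in L_f$ with $\eta-\eta_q\in qL_f$ for all $q$. Then $g-\eta\in\bigcap_qD_q=d\formal$. Hence $M_f=L_f+d\formal$. The sum is direct: if $\eta'\in L_f\cap d\formal$, then $\tau_q(\eta')\is0\pmod q$ for all $q$, so $\eta'\in\bigcap_q qL_f=0$.

The second decomposition follows from the first by Lemma \ref{contains}. The last statement holds because $\eta_q$ has coordinate vector $\tau_q(g)\beta_q^{-1}$.
\end{proof}

\section{Cartier operator and congruences}\label{sec:cartier}

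The Cartier operator on $\formal$ is the $R$-linear map given by $[\cartier g]_{\v w}=[g]_{p\v w}$. Comparing coefficients one finds
\[
\cartier\theta_i=p\,\theta_i\cartier,\qquad
\cartier\bigl(A(\v x^p)\,g\bigr)=A(\v x)\,\cartier g\quad(A,g\in\formal).
\]
By the first rule, $\cartier$ acts on $\formal/d\formal$.

Let $\sigma$ be a Frobenius lift, that is, a ring endomorphism of $R$ with $\sigma(r)\is r^p\pmod p$ for all $r$. Applying $\sigma$ to the coefficients of $f$ gives a polynomial $f^\sigma$ supported in $\Delta$ whose constant term is a unit. All of the above applies to it, with the same $\Delta$, $\mu$ and $\formal$. We mark its periods, basis elements and matrices by a superscript $\sigma$. Since $\beta_m^\sigma=\sigma(\beta_m)$, the matrix $\beta_p^\sigma$ is invertible whenever $\beta_p$ is.

\begin{lemma}\label{cartier-periods}
If $q$ divides $m$, then $\tau^\sigma_{m,\v v}(\cartier g)\is\tau_{pm,\v v}(g)\pmod{pq}$ for all $g\in\formal$ and $\v v\in\Z^n$.
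\end{lemma}

\begin{proof}
We have $f^\sigma(\v x^p)\is f(\v x)^p\pmod p$. Taking $p$th powers improves such a congruence by a factor $p$, so $f^\sigma(\v x^p)^m\is f(\v x)^{pm}\pmod{pq}$. Hence
\[
[(f^\sigma)^m\,\cartier g]_{m\v v}=[f^\sigma(\v x^p)^m g]_{pm\v v}\is[f^{pm}g]_{pm\v v}\pmod{pq}.\qedhere
\]
\end{proof}

\begin{proposition}\label{cartier-image}
If $\beta_p$ is invertible, then $\cartier(M_f)\subseteq L_{f^\sigma}\oplus p\,d\formal$.
\end{proposition}

\begin{proof}
Let $g\in M_f$. By Lemma \ref{cartier-periods},
\begin{equation}\label{gain}
\tau^\sigma_{q,\v v}(\cartier g)\is0\pmod{pq}\qquad\mbox{for all $q$ and all $\v v\notin\mu$}.
\end{equation}
For $q=1$ this says that the coefficients of $f^\sigma\cartier g$ outside $\mu$ are divisible by $p$. So $\cartier g=\eta+pg'$ with $\eta\in L_{f^\sigma}$ and $g'\in\formal$. By \eqref{periods-of-basis} the term $\eta$ contributes nothing to \eqref{gain}. Dividing \eqref{gain} by $p$ therefore shows that $g'\in M_{f^\sigma}$, and $M_{f^\sigma}=L_{f^\sigma}\oplus d\formal$ by Theorem \ref{main0}.
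\end{proof}

Thus, when $\beta_p$ is invertible, $\cartier$ maps the submodule $Q_f(\mu)$ of $\formal/d\formal$ into $Q_{f^\sigma}(\mu)$. This is the map studied in \cite{BV1}, since the Cartier operator there is also obtained by restriction from $\formal$. See also Appendix \ref{sec:appendix}.

A derivation $\delta$ of $R$, applied to coefficients, is a derivation of $\formal$. It commutes with the $\theta_i$ and so preserves $d\formal$. It sends $(k-1)!\,\v x^{\v u}/f^k$ to $-k!\,\v x^{\v u}\delta(f)/f^{k+1}$, so by \eqref{open} it acts on $\Omega_f(\mu)$, on its completion and on $Q_f(\mu)$.

We come to the second main result, which for odd $p$ is \cite[Theorem 5.3]{BV1}.

\begin{theorem}\label{main1}
Suppose that $\beta_p$ is invertible over $R$. Then all $\beta_{p^s}$ are invertible, and the following hold for all $m,s\ge1$.
\begin{enumerate}
\item[(i)] For a Frobenius lift $\sigma$, define $\Lambda_\sigma=(\lambda_{\v u,\v w})$ by $\cartier\omega_{\v u}=\sum_{\v w\in\mu_\Z}\lambda_{\v u,\v w}\,\omega^\sigma_{\v w}$ in $Q_{f^\sigma}(\mu)$. Then
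\[
\beta_{mp^s}\is\Lambda_\sigma\,\beta^\sigma_{mp^{s-1}},\qquad
\Lambda_\sigma\is\beta_{p^s}\,(\beta^\sigma_{p^{s-1}})^{-1}\pmod{p^s}.
\]
\item[(ii)] For a derivation $\delta$, define $N_\delta=(\nu_{\v u,\v w})$ by $\delta\omega_{\v u}=\sum_{\v w\in\mu_\Z}\nu_{\v u,\v w}\,\omega_{\v w}$ in $Q_f(\mu)$. Then
\[
\delta(\beta_{mp^s})\is N_\delta\,\beta_{mp^s},\qquad
N_\delta\is\delta(\beta_{p^s})\,\beta_{p^s}^{-1}\pmod{p^s}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Invertibility is Lemma \ref{invertible}. By Theorem \ref{main0} and Proposition \ref{cartier-image} the two matrices are well defined, and
\begin{align}
\cartier\omega_{\v u}-\sum_{\v w}\lambda_{\v u,\v w}\,\omega^\sigma_{\v w}&\in p\,d\formal,\label{lambda}\\
\delta\omega_{\v u}-\sum_{\v w}\nu_{\v u,\v w}\,\omega_{\v w}&\in d\formal.\label{nu}
\end{align}
Let $\v v\in\mu_\Z$. Apply $\tau^\sigma_{mp^{s-1},\v v}$ to \eqref{lambda} and $\tau_{mp^s,\v v}$ to \eqref{nu}. Both results vanish modulo $p^s$, by Proposition \ref{criterion}(i). By \eqref{periods-of-basis} the two sums turn into the $(\v u,\v v)$ entries of $\Lambda_\sigma\beta^\sigma_{mp^{s-1}}$ and $N_\delta\beta_{mp^s}$. For the remaining terms we have
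\[
\tau^\sigma_{mp^{s-1},\v v}(\cartier\omega_{\v u})\is(\beta_{mp^s})_{\v u,\v v},\qquad
\tau_{mp^s,\v v}(\delta\omega_{\v u})\is\delta(\beta_{mp^s})_{\v u,\v v}\pmod{p^s},
\]
the first by Lemma \ref{cartier-periods} and the second because $\delta(f^{mp^s})\is0\pmod{p^s}$. This proves the first congruence in each of (i) and (ii). The second is the case $m=1$.
\end{proof}

In particular $\Lambda_\sigma\is\beta_p\pmod p$, so $\cartier:Q_f(\mu)\to Q_{f^\sigma}(\mu)$ is an isomorphism.

\begin{remark}
The version of Katz's congruences in \cite[Theorem 5.7]{BV1} follows as it does there, now for every $p$. Let $\v a_{\v k}$ be the column vector with entries $[\omega_{\v u}]_{\v k}$, $\v u\in\mu_\Z$. Take the coefficient at $p^{s-1}\v k$ in \eqref{lambda} and at $p^s\v k$ in \eqref{nu}. Lemma \ref{exact}(i) gives
\[
\v a_{p^s\v k}\is\Lambda_\sigma\,\sigma(\v a_{p^{s-1}\v k}),\qquad
\delta(\v a_{p^s\v k})\is N_\delta\,\v a_{p^s\v k}\pmod{p^s}.
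\]
\end{remark}

\section{Example}

It is shown in \cite[Remark 4.7]{BV1} that the factors $(k-1)!$ cannot be omitted from the definition of $\Omega_f(\mu)$. In our proof of Theorem \ref{main0} they occur only in Lemma \ref{contains}, where they need to be divisible by every $q<k$. That theorem therefore remains true with $\mathrm{lcm}(1,\ldots,k-1)$ in place of $(k-1)!$. The example used in \cite{BV1} shows that this is best possible.

Take $R=\Z_p$, $f=1-x$ and $\mu=\Delta=[0,1]$. Then $\beta_p$ is diagonal with entries $\pm1$, and $L_f$ consists of the series whose coefficients at $x,x^2,\ldots$ are all equal. Fix $k$ and suppose that $c\in\Z_p$ is such that $c\,x^u/f^k\in L_f+d\formal$ for $0\le u\le k$. For $q<k$ the same then holds for
\[
c\,\frac{x^q(1-x)^{k-1-q}}{(1-x)^k}=c\sum_{j\ge0}\binom jq x^j .
\]
So there is $a\in\Z_p$ with $c\binom jq\is a\pmod{j\Z_p}$ for all $j\ge1$. Taking $j=p^s$ with $s\to\infty$ gives $a=0$. Taking $j=q$ then shows that $q$ divides $c$. Hence $\mathrm{lcm}(1,\ldots,k-1)$ divides $c$ in $\Z_p$.

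\appendix
\section{The Cartier operator on the completed module}\label{sec:appendix}

For odd $p$, Beukers and Vlasenko write \eqref{lambda} as a congruence modulo $p\,U_{f^\sigma}(\mu)$ inside $\hat\Omega_{f^\sigma}(\mu)$. Nothing above depends on this formulation. For completeness we recover it here, using their computation from \cite[Proposition 3.3]{BV1}.

\begin{proposition}
If $p>2$ and $\beta_p$ is invertible, then $\cartier(\hat\Omega_f(\mu))\subseteq L_{f^\sigma}\oplus p\,U_{f^\sigma}(\mu)$.
\end{proposition}

\begin{proof}
Write $f^p=f^\sigma(\v x^p)-pG$, with $G$ supported in $p\Delta$. Let $\v u\in k\mu\cap\Z^n$ and $l=\lceil k/p\rceil$. The binomial series for $(f^\sigma(\v x^p)-pG)^{-l}$ gives
\[
\cartier\Bigl((k-1)!\,\frac{\v x^{\v u}}{f^k}\Bigr)
=\sum_{r\ge0}\frac{p^r}{r!}\,\frac{(k-1)!}{(l-1)!}\cdot(l+r-1)!\,
\frac{\cartier(\v x^{\v u}f^{pl-k}G^r)}{(f^\sigma)^{l+r}} .
\]
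The last numerator is supported in $(l+r)\mu$ by \eqref{open}. For $r\ge1$ the numbers $p^r/r!$ lie in $p\Z_p$, and they tend to $0$ because $p>2$. For $l\ge2$ the product $(k-1)!/(l-1)!$ contains the factor $p(l-1)$. If $l=1$, the term with $r=0$ lies in $L_{f^\sigma}$. So the sum belongs to $L_{f^\sigma}+p\,\hat\Omega_{f^\sigma}(\mu)$, and by linearity and continuity so does the image of every element of $\hat\Omega_f(\mu)$. By Theorem \ref{main0} this module equals $L_{f^\sigma}\oplus p\,U_{f^\sigma}(\mu)$.
\end{proof}

\end{document}
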